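\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Kb}{\overline K}
\newcommand{\rk}{\mathrm{rk}}

\title{Maximum $h$-scattered subspaces over arbitrary field extensions, and the decoding of long MRD-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L/K$ be a field extension of degree $n$ and let $1\le h\le n-2$. An $h$-scattered $K$-subspace of $L^r$ has dimension at most $rn/(h+1)$, and the subspaces of this dimension give $L$-linear MRD-codes. The known general constructions need a cyclic extension.

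We prove that the bound is attained for infinitely many $r$ over every finite extension, whether or not it is Galois or separable. Under a mild condition on $K$ it is attained for every large $r$ with $h+1\mid rn$. For separable extensions of global and non-archimedean local fields we obtain the same threshold for $r$ that Giannoni and Neri found over finite fields. Finally, over finite fields we give linear MRD-codes of every admissible length $N\ge n^5$ which can be decoded up to half the minimum distance in deterministic polynomial time.
\end{abstract}

\section{Introduction}

Let $L/K$ be a field extension of finite degree $n$ and let $V$ be an $r$-dimensional $L$-vector space. Throughout the paper $1\le h\le n-2$. For finite fields the following notion is due to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}, and its case $h=1$ goes back to Blokhuis and Lavrauw \cite{BL}. For arbitrary fields see \cite{NZ}.

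\begin{definition}
Let $r>h$. A $K$-subspace $U$ of $V$ is \emph{$h$-scattered} if it spans $V$ over $L$ and $\dim_K(U\cap W)\le h$ for every $h$-dimensional $L$-subspace $W$ of $V$.
\end{definition}

Such a subspace satisfies
\begin{equation}\label{bound}
\dim_K U\le \frac{rn}{h+1},
\end{equation}
see \cite[Theorem 2.3]{CMPZ} and Proposition \ref{crit} below. We call $U$ \emph{maximum} if equality holds, and we call $r$ \emph{admissible} if $h+1\mid rn$. Maximum $h$-scattered subspaces correspond to $L$-linear maximum rank distance (MRD) codes of length at least $n$, cf.\ \cite{ZZ,NZ}.

Over finite fields, maximum $h$-scattered subspaces exist when $h+1\mid r$ \cite{CMPZ}, and for every admissible $r$ when $h=1$ \cite{BL,BGMP,CMPZ17} or $(n,h)=(6,2)$ \cite{BGGMN}. Giannoni and Neri \cite{GN} proved by counting that they exist for every admissible $r$ with
\begin{equation}\label{threshold}
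r\ge \frac{h+1}{\gcd(h+1,n)}\,\bigl(h(n-h-2)+1\bigr),
\end{equation}
and Giannoni \cite{Gia} gave explicit examples for large $r$. Over infinite fields, Gabidulin's construction works when $L/K$ is cyclic \cite{Gur,Roth,ALR}. The codes of \cite{ACLN} are defined over more general Galois extensions, but they are usually not MRD. Neri and Zullo \cite{NZ} proposed the study of $L$-linear codes over an arbitrary extension as an open direction.

Our main result is that bound \eqref{bound} is sharp for \emph{every} finite extension, cf.\ Theorem \ref{main}. It is attained for infinitely many $r$, and for all $r$ it is attained up to an additive constant. If $K$ has irreducible polynomials of all large degrees, then it is attained for all large admissible $r$. In Theorem \ref{sep} and Corollary \ref{dvf} we show that \eqref{threshold} suffices for every separable extension of a discretely valued field, and in particular for every extension of number fields. Consequently every finite extension carries linear MRD-codes of every minimum distance, cf.\ Theorem \ref{codes}.

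We then return to finite fields. If $n$ divides the length, direct sums of Gabidulin codes are MRD and can be decoded blockwise. We know of no efficient decoder, for general minimum distance, at the other admissible lengths greater than $n$. Theorem \ref{decode} provides one at every admissible length $N\ge n^5$.

The use of an auxiliary field is taken from \cite{BGGMN,GN}. The inequality in the proof of Lemma \ref{partition} is an analogue of the support inequality of \cite{GN}. The codes of Section \ref{sec:dec} interpolate a Gabidulin code, which is close to the idea of \cite[Theorem 1.5]{Gia}. Recovering the support of an error from a long syndrome is the principle of the decoders of \cite{MK,PRW} for interleaved codes.

These results fall short of a full determination of the largest dimension. Over finite fields our existence statements do not improve on \cite{GN}; what is new there is the decoder. We do not settle small values of $r$, and we do not decide whether $\lfloor rn/(h+1)\rfloor$ is attained when $r$ is not admissible.

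\section{The maximum dimension of an $h$-scattered subspace over an arbitrary extension}

We fix the notation
\[
m=h+1,\qquad g=\gcd(m,n),\qquad \ell=m/g,\qquad t=n/g .
\]
Thus $\ell n=mt$, and the admissible values of $r$ are the multiples of $\ell$. For $K$-subspaces $\Lambda$ of $L$ and $U$ of $V$, let $\mu_\Lambda\colon\Lambda\otimes_KU\to V$ be the map $\lambda\otimes u\mapsto\lambda u$. The following criterion is known for finite fields, cf.\ \cite[Lemma 2.1]{Gia}.

\begin{proposition}\label{crit}
Let $U$ be a $K$-subspace of $V\ne\{0\}$.
\begin{enumerate}
\item Suppose that $r\ge m$ and that $U$ spans $V$. Then $U$ is $h$-scattered if and only if $\mu_\Lambda$ is injective for every $m$-dimensional $\Lambda$. In this case \eqref{bound} holds.
\item If $\mu_\Lambda$ is bijective for every $m$-dimensional $\Lambda$, then $r\ge m$ and $U$ is maximum $h$-scattered.
\end{enumerate}
\end{proposition}
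\begin{proof}
A non-zero element of $L\otimes_KU$ can be written as $\sum_{j=1}^s\lambda_j\otimes u_j$ with both families independent over $K$. It lies in $\Lambda\otimes U$ for some $m$-dimensional $\Lambda$ exactly when $s\le m$. Hence all the maps $\mu_\Lambda$ are injective if and only if
\begin{equation}\label{indep}
\text{any $s\le m$ $K$-independent vectors of $U$ are $L$-independent.}
\end{equation}
If $U$ spans $V$ and $r\ge m$, then \eqref{indep} clearly implies that $U$ is $h$-scattered. Conversely, suppose that $s\le m$ vectors violate \eqref{indep}. Add $m-s$ vectors of $U$ to them, each one outside the $L$-span of the previous ones. We get $m$ vectors, independent over $K$, in an $L$-subspace of dimension at most $h$. So $U$ is not $h$-scattered. Injectivity of $\mu_\Lambda$ gives $m\dim_KU\le rn$.

In the second statement $U$ spans $V$ and $\dim_KU=rn/m>r$. Thus $U$ contains $r+1$ vectors which are independent over $K$ and dependent over $L$. By \eqref{indep} we have $r\ge m$, and the first statement applies.
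\end{proof}

In particular, direct sums of maximum $h$-scattered subspaces are maximum $h$-scattered.

Let $E/K$ be a field extension of degree $\rho$, let $b\ge1$, and let $P$ be a $b\ell\times bt$ matrix over $L\otimes_KE$. Put
\[
U_P=P\,E^{bt}\subseteq (L\otimes_KE)^{b\ell}.
\]
The space on the right has dimension $b\rho\ell$ over $L$. For an $m$-dimensional $K$-subspace $\Lambda$ of $L$ consider the $E$-linear map
\[
A_\Lambda(P)\colon (\Lambda\otimes_K E)^{bt}\to (L\otimes_KE)^{b\ell},\qquad \xi\mapsto P\xi .
\]
Both spaces have dimension $bmt$ over $E$.

\begin{lemma}\label{UP}
If $A_\Lambda(P)$ is bijective for every $m$-dimensional $\Lambda$, then $U_P$ is a maximum $h$-scattered subspace of an $L$-space of dimension $b\rho\ell$.
\end{lemma}
\begin{proof}
The hypothesis implies that $P$ is injective on $E^{bt}$. When $E^{bt}$ is identified with $U_P$, the map $A_\Lambda(P)$ becomes $\mu_\Lambda$. Now apply Proposition \ref{crit}.
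\end{proof}

Fix $K$-bases of $L$ and of $\Lambda$. The entries of $P$ have $s_b=b^2\ell tn$ coordinates in $E$. The determinant of $A_\Lambda(P)$ is the value at these coordinates of a form
\[
f_{\Lambda,b}\in K[x_1,\ldots,x_{s_b}]
\]
of degree $bmt$, which does not depend on $E$. We first treat one subspace $\Lambda$ at a time.

\begin{lemma}\label{normal}
Let $L'$ be a normal closure of $L/K$ and put $c=[L':L]$. Then $f_{\Lambda,gc}\ne0$ for every $m$-dimensional $K$-subspace $\Lambda$ of $L$.
\end{lemma}
\begin{proof}
The commutative algebra $B=L'\otimes_KL'$ is an $L'$-space in two ways. We call the action of $L'\otimes1$ the left structure and the action of $1\otimes L'$ the right structure. A residue field of $B$ is generated by the images of two $K$-embeddings of $L'$, and these images coincide because $L'/K$ is normal. Hence every simple $B$-module has dimension one for both structures. Choose a composition series of ideals
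\[
0=B_0\subset B_1\subset\cdots\subset B_{cn}=B .
\]
For $0\ne y\in B$, call the least $j$ with $y\in B_j$ the \emph{level} of $y$.

The set $M=\Lambda\otimes_KL'$ is an $m$-dimensional subspace for the right structure. Therefore the levels of its non-zero elements form a set $J$ of size $m$. For each $j\notin J$, $1\le j\le cn$, choose an element $y_j$ of level $j$, and let $C$ be the span of these elements for the left structure. The level of a non-trivial left combination of the $y_j$ is the largest index that occurs in it. Hence $C$ has left dimension $cn-m$ and $C\cap M=\{0\}$. Comparing dimensions over $K$, we see that the projection $M\to B/C$ is bijective.

For the left structure, $B/C$ is an $L$-space of dimension $mc=gc\ell$. The $K$-linear map
\[
L'\to B/C,\qquad x\mapsto 1\otimes x+C,
\]
has a domain of dimension $cn=gct$. It is therefore given by a $gc\ell\times gct$ matrix $P$ over $L$. Since $\lambda\otimes x=(\lambda\otimes1)(1\otimes x)$, the map $A_\Lambda(P)$, with $E=K$, is the projection $M\to B/C$. Thus $f_{\Lambda,gc}(P)\neq0$.
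\end{proof}

To pass to other values of $b$ we use the following theorem of Derksen and Makam.

\begin{result}[{\cite[Theorem 1.8]{DM}}]\label{DM}
Let $X_1,\ldots,X_s$ be $k\times k$ matrices over an infinite field, $k\ge2$. Suppose that $\sum_iX_i\otimes T_i$ is invertible for some square matrices $T_i$ of a common size. Then for every $b\ge k-1$ it is invertible for some $b\times b$ matrices $T_i$.
\end{result}

\begin{corollary}\label{allb}
If $b\ge mt-1$, then $f_{\Lambda,b}\ne0$ for every $m$-dimensional $\Lambda$.
\end{corollary}
\begin{proof}
Let $P_1,\ldots,P_s$ be a $K$-basis of $L^{\ell\times t}$ and let $X_i$ be the $mt\times mt$ matrix of $A_\Lambda(P_i)$. The $b\ell\times bt$ matrices over $L$ are the sums $\sum_iP_i\otimes T_i$ with $T_i\in K^{b\times b}$. Up to the order of rows and columns, the corresponding map $A_\Lambda$ has matrix $\sum_iX_i\otimes T_i$. So $f_{\Lambda,b}$ is, up to sign, the determinant of this sum as a polynomial in the entries of the $T_i$. By Lemma \ref{normal} we can apply Result \ref{DM} over an algebraic closure of $K$.
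\end{proof}

The next lemma treats all the subspaces $\Lambda$ simultaneously.

\begin{lemma}\label{subst}
Suppose that $f_{\Lambda,b}\ne0$ for every $m$-dimensional $\Lambda$. If $K[z]$ contains an irreducible polynomial of degree $\rho\ge(bmt+1)^{s_b}$, then $L^{b\rho\ell}$ contains a maximum $h$-scattered subspace.
\end{lemma}
\begin{proof}
Let $\alpha$ be a root of this polynomial and put $E=K(\alpha)$ and $a=bmt+1$. Every exponent occurring in $f_{\Lambda,b}$ is less than $a$. So the substitution $x_i\mapsto z^{a^{i-1}}$ sends distinct monomials of $f_{\Lambda,b}$ to distinct powers of $z$, all with exponent less than $a^{s_b}$. The result is a non-zero polynomial over $K$ of degree less than $\rho$, and it does not vanish at $\alpha$. Hence the matrix $P$ with coordinates $\alpha^{a^{i-1}}$ satisfies the hypothesis of Lemma \ref{UP}.
\end{proof}

\begin{theorem}\label{main}
Let $L/K$ be any field extension of finite degree $n$ and let $1\le h\le n-2$.
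\begin{enumerate}
\item For infinitely many $r$ there is a maximum $h$-scattered $K$-subspace of $L^r$.
\item For every $r>h$, the largest dimension of an $h$-scattered subspace of $L^r$ is $rn/(h+1)-O(1)$. The implied constant depends only on $L/K$ and $h$.
\item Suppose that
\begin{equation}\tag{$*$}\label{star}
\begin{array}{c}
\text{for every prime $p$, there are irreducible polynomials in $K[z]$}\\
\text{of arbitrarily large degree not divisible by $p$.}
\end{array}
\end{equation}
Then $L^r$ contains a maximum $h$-scattered subspace for every sufficiently large admissible $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that the degrees of the irreducible polynomials over $K$ are unbounded. Suppose that they are bounded. Then $K$ is perfect, since otherwise $z^{p^j}-a$ would be irreducible for all $j$, where $p$ is the characteristic and $a\in K\setminus K^p$. So all finite extensions of $K$ are simple and have bounded degree, and the algebraic closure of $K$ has finite degree over $K$. By the Artin--Schreier theorem this degree is at most $2$, contradicting $n\ge3$. The first statement now follows from Lemmas \ref{normal} and \ref{subst}.

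Let $U$ be maximum $h$-scattered in $L^{r_1}$ and write $r=ar_1+j$ with $0\le j<r_1$. The maps $\mu_\Lambda$ are injective for the subspace $K^j$ of $L^j$. By Proposition \ref{crit}, the direct sum of $K^j$ and $a$ copies of $U$ is $h$-scattered in $L^r$. Its dimension is at least $(r-r_1)n/m$, which proves the second statement.

Let $\mathcal S$ be the set of positive integers $k$ such that $L^{k\ell}$ contains a maximum $h$-scattered subspace. It is closed under addition. By Corollary \ref{allb} and Lemma \ref{subst}, it contains $mt\rho$ and $(mt+1)\rho$ whenever $\rho$ is a sufficiently large degree of an irreducible polynomial over $K$. A prime dividing all the elements of $\mathcal S$ would therefore divide every such $\rho$, contrary to \eqref{star}. Hence $\mathcal S$ has greatest common divisor $1$, and it contains all large integers.
\end{proof}

\section{Separable extensions}

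The dimensions obtained from Lemma \ref{subst} are very large. For separable extensions we can take $b=1$ and replace the substitution by a dimension count.

In this section $L/K$ is separable, $\Kb$ is an algebraic closure of $K$, and $\sigma_1,\ldots,\sigma_n$ are the $K$-embeddings of $L$ in $\Kb$. Let $\cP$ be the affine space of $n$-tuples $P=(P_1,\ldots,P_n)$ of $\ell\times t$ matrices over $\Kb$. For a matrix $v\in\Kb^{\,n\times m}$ with rows $v_1,\ldots,v_n$, denote by $f(v,P)$ the determinant of the linear map
\begin{equation}\label{split}
(x_1,\ldots,x_t)\in(\Kb^{\,m})^t\ \longmapsto\ \Bigl(\sum_{i=1}^t(P_p)_{a,i}\;v_p\cdot x_i\Bigr)_{1\le p\le n,\ 1\le a\le \ell}.
\end{equation}
For a subspace $\Lambda$ with basis $\lambda_1,\ldots,\lambda_m$ put $v(\Lambda)=(\sigma_p(\lambda_j))_{p,j}$. This matrix has rank $m$, because the embeddings give an isomorphism $L\otimes_K\Kb\cong\Kb^{\,n}$.

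\begin{result}[\cite{Edm}]\label{Edm}
A finite family of vectors can be partitioned into $t$ independent subfamilies, provided that every subfamily $\mathcal B$ has at most $t\cdot\rk\,\mathcal B$ members.
\end{result}

\begin{lemma}\label{partition}
For every $m$-dimensional $K$-subspace $\Lambda$ of $L$, the polynomial $f(v(\Lambda),\cdot)$ on $\cP$ is non-zero.
\end{lemma}
\begin{proof}
Put $v=v(\Lambda)$. For $I\subseteq\{1,\ldots,n\}$ let $\rk(I)$ be the rank of the rows indexed by $I$, and let $e(I)=m|I|-n\,\rk(I)$. The function $e$ is supermodular. Hence the union $I_0$ of all the sets on which $e$ is maximal is again such a set. The group $\mathrm{Aut}(\Kb/K)$ permutes the rows of $v$ transitively and preserves ranks, so $I_0$ is empty or the whole set. In both cases $e(I_0)=0$. It follows that
\[
m|I|\le n\,\rk(I)\qquad\text{for every }I.
\]

Take $\ell$ copies of each row $v_p$, indexed by the pairs $(p,a)$. A subfamily which uses the rows indexed by $I$ has at most $\ell|I|\le t\,\rk(I)$ members. By Result \ref{Edm}, the $\ell n=mt$ copies can be partitioned into $t$ independent classes, and each class must be a basis of $\Kb^{\,m}$. Put $(P_p)_{a,i}=1$ if $(p,a)$ belongs to the $i$-th class, and $(P_p)_{a,i}=0$ otherwise. A vector in the kernel of \eqref{split} then has each $x_i$ orthogonal to a basis, so it is zero.
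\end{proof}

Call $v$ and $v'$ \emph{equivalent} if $v'=\Delta vG$ with $\Delta$ diagonal and invertible and $G\in\mathrm{GL}(m,\Kb)$. Then \eqref{split} changes only by invertible maps on the two sides, so $f(v',\cdot)$ is a non-zero multiple of $f(v,\cdot)$.

\begin{lemma}\label{forms}
There are finitely many affine subspaces of $\Kb^{\,n\times m}$, each of dimension at most $h(n-h-2)$, such that every matrix of rank $m$ is equivalent to a point of one of them.
\end{lemma}
\begin{proof}
Using $G$, turn $m$ independent rows into the identity matrix. The positions of the non-zero entries in the other rows are the edges of a subgraph $\Gamma$ of the complete bipartite graph $K_{m,n-m}$. Choose a spanning forest of $\Gamma$. By scaling rows and columns we can make the entries on this forest equal to $1$, while keeping the identity block. The number of the remaining edges is the dimension of the cycle space of $\Gamma$. This is at most the dimension of the cycle space of $K_{m,n-m}$, which is
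\[
m(n-m)-n+1=h(n-h-2).
\]
There are only finitely many choices for the $m$ rows, the graph and the forest.
\end{proof}

\begin{theorem}\label{sep}
Let $K$ be infinite and let $L/K$ be separable of degree $n$. If $K$ has a separable extension $E$ of degree $\rho>h(n-h-2)$, then $L^{\rho\ell}$ contains a maximum $h$-scattered $K$-subspace.
\end{theorem}
\begin{proof}
Put $s=\dim\cP$. For each affine subspace $\mathcal A$ of Lemma \ref{forms}, consider the constructible set
\[
\{(v,P^{(1)},\ldots,P^{(\rho)})\in\mathcal A\times\cP^\rho : f(v,\cdot)\ne0,\ f(v,P^{(j)})=0\text{ for all }j\}.
\]
Its fibres over $\mathcal A$ have dimension at most $\rho(s-1)$. So its dimension is at most $h(n-h-2)+\rho(s-1)<\rho s$. The projections of these finitely many sets therefore lie in a proper Zariski closed subset $Z$ of $\cP^\rho$.

Let $\tau_1,\ldots,\tau_\rho$ be the $K$-embeddings of $E$ in $\Kb$. To a matrix $P\in(L\otimes_KE)^{\ell\times t}$ associate the point of $\cP^\rho$ with components $P^{(j)}_p=(\sigma_p\otimes\tau_j)(P)$. By separability, this gives an isomorphism
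\[
(L\otimes_KE)^{\ell\times t}\otimes_K\Kb\cong\cP^\rho .
\]
As $K$ is infinite, the associated points are Zariski dense. Choose $P$ whose point is not in $Z$.

Suppose that $A_\Lambda(P)$ is singular for some $\Lambda$. Write a non-zero vector of its kernel in coordinates, as an element of $(E^m)^t$. Its image under $\tau_j$ is a non-zero vector in the kernel of \eqref{split} for $v(\Lambda)$ and $P^{(j)}$. Thus $f(v(\Lambda),P^{(j)})=0$ for every $j$. By Lemmas \ref{partition} and \ref{forms} the point of $P$ lies in $Z$, a contradiction. The assertion follows from Lemma \ref{UP}.
\end{proof}

\begin{corollary}\label{dvf}
Let $K$ be a field with a non-trivial discrete valuation, for example a global field or a non-archimedean local field. Let $L/K$ be separable of degree $n$. Then $L^r$ contains a maximum $h$-scattered subspace for every admissible $r$ satisfying \eqref{threshold}.
\end{corollary}
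\begin{proof}
The field $K$ is infinite. If $\pi$ is a uniformiser and $\rho\ge2$, then $z^\rho-\pi z-\pi$ is irreducible by Eisenstein's criterion, and its derivative is non-zero. So $K$ has separable extensions of all degrees. Apply Theorem \ref{sep} with $\rho=r/\ell$.
\end{proof}

The same polynomials show that these fields satisfy \eqref{star}. Hence the third part of Theorem \ref{main} covers their inseparable extensions.

\section{Maximum $h$-scattered subspaces and MRD-codes}

The \emph{rank} of a vector of $L^N$ is the dimension of the $K$-span of its entries. An \emph{$L$-linear code} is an $L$-subspace of $L^N$, and its minimum distance $d$ is the least rank of a non-zero codeword.

\begin{result}[\cite{Del}, see \cite{NZ} for arbitrary fields]\label{Singleton}
If $N\ge n$, an $L$-linear code of length $N$, dimension $k$ and minimum distance $d$ satisfies $nk\le N(n-d+1)$.
\end{result}

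A code attaining this bound is an \emph{MRD-code}. Equality forces $n\mid N(d-1)$, and we call such a length \emph{admissible}. With $d=m+1=h+2$, the admissible lengths are the multiples of $t$.

Let $u_1,\ldots,u_N$ be a $K$-basis of a maximum $h$-scattered subspace $U$ of $L^r$. Then $N=rn/m\ge n$. The code
\[
\cC_U=\Bigl\{c\in L^N:\sum_ic_iu_i=0\Bigr\}
\]
has dimension $N-r$. A vector of rank at most $m$ lies in $\Lambda^N\cong\Lambda\otimes_K U$ for some $m$-dimensional $\Lambda$. By Proposition \ref{crit}, it is a codeword only if it is zero. Since $n(N-r)=N(n-m)$, the code $\cC_U$ is MRD with minimum distance $m+1$. Theorem \ref{main} and Corollary \ref{dvf} now take the following form.

\begin{theorem}\label{codes}
Let $L/K$ be any field extension of finite degree $n$ and let $3\le d\le n$. Then $L$-linear MRD-codes of minimum distance $d$ exist for infinitely many lengths $N$. If $K$ satisfies \eqref{star}, they exist for all sufficiently large admissible $N$. If $K$ has a non-trivial discrete valuation and $L/K$ is separable, they exist for all admissible
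\[
N\ge \frac{n}{\gcd(n,d-1)}\bigl((d-2)(n-d)+1\bigr).
\]
\end{theorem}

Over finite fields the matrix $P$ can be chosen so that $\cC_U$ has an efficient decoder. The next theorem is proved in Section \ref{sec:dec}.

\begin{theorem}\label{decode}
Let $3\le d\le n$, $g=\gcd(n,d-1)$ and $t=n/g$. Let $N=t\rho$, where
\begin{equation}\label{rho}
\rho>(d-1)(d-2)\,t^2(g-1).
\end{equation}
This holds for every admissible $N\ge n^5$. Each irreducible polynomial of degree $\rho$ over $\F_q$ yields an explicit $\F_{q^n}$-linear MRD-code of length $N$ and minimum distance $d$ with the following properties.
\begin{enumerate}
\item A deterministic algorithm corrects every error of rank at most $\lfloor(d-1)/2\rfloor$ using $N\cdot n^{O(1)}$ operations in $\F_q$.
\item A second deterministic algorithm has the same cost. For every $\F_q$-subspace $\Lambda$ of $\F_{q^n}$ of dimension at most $d-2$, it corrects all but a fraction of at most $q^{\,n^4-\rho}$ of the errors in $\Lambda^N$. It does not need to know $\Lambda$.
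\end{enumerate}
\end{theorem}

\section{Decoding}\label{sec:dec}

Here $K=\F_q$, $L=\F_{q^n}$ and $m=d-1$. Put
\[
M=mt=\ell n,\qquad D=(m-1)t(g-1),
\]
so that \eqref{rho} reads $\rho>MD$. Let $\varphi\in K[z]$ be irreducible of degree $\rho$. The decoder first computes from the syndrome a vector space over $K(z)$. It then specialises vectors of this space at a second irreducible polynomial $\psi$, where they become syndromes of a Gabidulin code.

\subsection{The codes}

\begin{result}[\cite{Gab}]\label{Gab}
Let $\gamma_1,\ldots,\gamma_n$ be a $K$-basis of $L$. For $\eta\in L^n$ put
\[
H(\eta)=\Bigl(\sum_k\eta_k\gamma_k^{q^u}\Bigr)_{0\le u<m}.
\]
No non-zero vector of rank at most $m$ lies in the kernel of $H$. A vector $\eta$ of rank at most $\lfloor m/2\rfloor$ can be computed from $H(\eta)$ deterministically with $n^{O(1)}$ operations in $K$.
\end{result}

Let $\beta$ generate $\F_{q^g}$ over $K$, with minimal polynomial $\psi$. Let $\omega_1,\ldots,\omega_t$ be a basis of $L$ over $\F_{q^g}$. We use Result \ref{Gab} with the basis formed by the elements $\beta^j\omega_i$, $0\le j<g$. Let $P$ be the $\ell\times t$ matrix over $L[z]$ whose entries have degree less than $g$ and satisfy
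\[
P_{a,i}(\beta^{q^c})=\omega_i^{\,q^{ga+c}}\qquad(0\le a<\ell,\ 0\le c<g).
\]
Suppose that $\xi\in L[z]^t$ and $\xi_i\equiv\sum_{j<g}\eta_{ij}z^j\pmod\psi$. Since $\beta^{q^g}=\beta$, we have
\begin{equation}\label{special}
(P\xi)_a(\beta^{q^c})=\sum_{i,j}\eta_{ij}\,(\beta^j\omega_i)^{q^{ga+c}} .
\end{equation}
Thus knowing $P\xi$ modulo $\psi$ is the same as knowing $H(\eta)$.

Identify $L^N$ with the $t$-tuples of polynomials in $L[z]$ of degree less than $\rho$, and define
\[
\cC=\{\xi\in L^N : P\xi\equiv0\pmod\varphi\}.
\]
A $K$-basis of $L$ identifies $L[z]^\ell$ with $K[z]^M$. Let $\Lambda$ be a $K$-subspace of $L$ of dimension $w\le m$. After choosing a basis of $\Lambda$, the map $\xi\mapsto P\xi$ on $\Lambda[z]^t$ is given by an $M\times wt$ matrix $A_\Lambda$ over $K[z]$, with entries of degree at most $g-1$. Let $S_\Lambda\subseteq K(z)^M$ be its column space.

\begin{lemma}\label{rank}
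If $\dim_K\Lambda\le m$, then $A_\Lambda$ has full column rank modulo $\psi$, over $K(z)$, and modulo $\varphi$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{special} and Result \ref{Gab}. So $A_\Lambda$ has a non-zero maximal minor. Its degree is at most $M(g-1)\le MD<\rho$, hence it is not divisible by $\varphi$.
\end{proof}

By Lemma \ref{UP} with $E=K[z]/(\varphi)$, the subspace $U_P$ is maximum $h$-scattered. The code $\cC$ is $\cC_{U_P}$, so it is MRD with minimum distance $d$.

\subsection{Reconstruction from the syndrome}

Suppose that the error $\xi$ lies in $\Lambda^N$, where $w=\dim_K\Lambda\le m-1$. From the received word we obtain the syndrome $s=P\xi\bmod\varphi$. In coordinates, $s\equiv A_\Lambda x\pmod\varphi$, where $x$ is the coordinate vector of $\xi$. Define
\[
Y=\{y\in K[z]^M:\deg y\le D,\ y\cdot s\equiv0\pmod\varphi\},
\]
and let $S$ be the orthogonal complement of $Y$ in $K(z)^M$. These objects depend only on $s$.

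\begin{lemma}\label{recon}
We have $S\subseteq S_\Lambda$. If $\Lambda'$ is a subspace of $\Lambda$ with $S\subseteq S_{\Lambda'}$, then the system $A_{\Lambda'}x'\equiv s\pmod\varphi$ has a unique solution, and this solution gives the error $\xi$.
\end{lemma}
\begin{proof}
Let $\Lambda'\subseteq\Lambda$ have dimension $w'$, and fix a non-zero maximal minor $\delta$ of $A_{\Lambda'}$. If $w'=0$, put $\delta=1$. Cramer's rule gives a basis $Y_{\Lambda'}$ of $S_{\Lambda'}^\perp$ with two properties. Its entries are zero or maximal minors of $A_{\Lambda'}$ up to sign, so they have degree at most $D$. In the $M-w't$ positions outside the rows of $\delta$, its vectors form $\delta$ times an identity matrix. Since $\deg\delta<\rho$, they remain independent modulo $\varphi$.

For $\Lambda'=\Lambda$ these vectors are orthogonal to $s$ modulo $\varphi$. Thus $Y_\Lambda\subseteq Y$ and $S\subseteq S_\Lambda$.

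Now assume $S\subseteq S_{\Lambda'}$, so that $Y_{\Lambda'}$ lies in the $K(z)$-span of $Y$. Choose a basis $y_1,\ldots,y_u\in Y$ of this span, and a non-zero $u\times u$ minor $\varepsilon$ of it. Then $\deg\varepsilon\le MD<\rho$, so $\varepsilon$ is invertible modulo $\varphi$. For $y\in Y_{\Lambda'}$, the vector $\varepsilon y$ is a $K[z]$-linear combination of the $y_i$. Hence $y\cdot s\equiv0\pmod\varphi$.

Modulo $\varphi$, the $M-w't$ independent vectors of $Y_{\Lambda'}$ annihilate the matrix $A_{\Lambda'}$, which has rank $w't$ by Lemma \ref{rank}. So they define its column space, and $s$ lies in it. A solution gives a vector of $(\Lambda')^N\subseteq\Lambda^N$ with syndrome $s$. By Lemma \ref{rank} this vector is $\xi$.
\end{proof}

\subsection{Recovering the support}

\begin{lemma}\label{step}
Suppose that $w\le\lfloor m/2\rfloor$. Let $\Lambda'\subseteq\Lambda$, and let $v_0\in K[z]^M$ lie in $S$ but not in $S_{\Lambda'}$. Then an element of $\Lambda\setminus\Lambda'$ can be computed from $\Lambda'$ and $v_0$ with a number of operations polynomial in $n$ and $\deg v_0$.
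\end{lemma}
\begin{proof}
By Lemma \ref{rank}, there is a set $I$ of rows such that the square submatrix $B$ of $A_{\Lambda'}$ on these rows is invertible modulo $\psi$. Put
\[
v_1=\det(B)\,v_0-A_{\Lambda'}\,\mathrm{adj}(B)\,(v_0)_I ,
\]
with $v_1=v_0$ if $\Lambda'=\{0\}$. Then $v_1$ vanishes on $I$. It lies in $S_\Lambda$ by Lemma \ref{recon}, and it is non-zero because $v_0\notin S_{\Lambda'}$. Divide $v_1$ by the largest power of $\psi$ dividing all its entries, and call the result $v$.

We can write $v=A_\Lambda\tilde x$ with $\tilde x$ over $K(z)$. Some maximal minor of $A_\Lambda$ is prime to $\psi$, so the denominators of $\tilde x$ are prime to $\psi$. Reduce modulo $\psi$. By \eqref{special}, $v$ determines $H(\eta)$, where $\eta\in\Lambda^n$ corresponds to $\tilde x\bmod\psi$. The rank of $\eta$ is at most $\lfloor m/2\rfloor$, so Result \ref{Gab} computes $\eta$.

Suppose that all the entries of $\eta$ lie in $\Lambda'$. Then $v\equiv A_{\Lambda'}x'\pmod\psi$ for some $x'$. The rows in $I$ give $Bx'\equiv0$, so $x'\equiv0$ and $v\equiv0\pmod\psi$. This contradicts the choice of $v$. Hence some entry of $\eta$ lies in $\Lambda\setminus\Lambda'$.
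\end{proof}

\subsection{Proof of Theorem \ref{decode}}

For the first statement, compute $s$, a $K$-basis of $Y$, and a basis of $S$ consisting of polynomial vectors. By Cramer's rule these vectors can be taken of degree at most $MD$. Start with $\Lambda'=\{0\}$. While some basis vector of $S$ is not in $S_{\Lambda'}$, enlarge $\Lambda'$ by Lemma \ref{step}. We always have $\Lambda'\subseteq\Lambda$, so this stops after at most $w$ steps. At that point Lemma \ref{recon} gives the error.

We count the operations. Note that $M\le n^2$ and $D+1\le n^2$. Multiplication by $z$ modulo $\varphi$ costs $O(\rho)$ operations, so $s$ is found with $\rho\, n^{O(1)}$ operations. The space $Y$ is the solution space of $\rho$ linear equations in $M(D+1)\le n^4$ unknowns, and it is found at the same cost. The basis of $S$ and the loop involve only polynomial matrices whose sizes and degrees are $n^{O(1)}$.

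The final system is solved with the adjugate of a non-singular maximal submatrix of $A_{\Lambda'}$. This leaves divisions modulo $\varphi$ by its determinant $\delta$, which has degree at most $D$. To divide a polynomial $a$ by $\delta$, compute $k=-a\varphi^{-1}\bmod\delta$ and return $(a+k\varphi)/\delta$. This takes $\rho\, n^{O(1)}$ operations. The first statement follows.

For the second statement, the algorithm computes
\[
\Lambda'=\{\lambda\in L:\text{ every column of }\lambda P\text{ is orthogonal to }Y\}
\]
by linear algebra over $K$. It declares failure if $\dim_K\Lambda'\ge m$, and otherwise it solves $A_{\Lambda'}x'\equiv s\pmod\varphi$ as above.

Suppose that $S=S_\Lambda$. Then $\Lambda\subseteq\Lambda'$. If $\lambda\notin\Lambda$, then $\Lambda+K\lambda$ has dimension at most $m$, and by Lemma \ref{rank} no column of $\lambda P$ lies in $S_\Lambda$. Hence $\Lambda'=\Lambda$, and the algorithm succeeds by Lemma \ref{recon}.

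It remains to bound the proportion of errors with $S\ne S_\Lambda$. For such an error there is a $y\in Y$ with $yA_\Lambda\ne0$. Fix any $y$ of degree at most $D$ with $yA_\Lambda\neq0$. The entries of $yA_\Lambda$ have degree at most $D+g-1\le MD<\rho$, so this vector is non-zero modulo $\varphi$. If $\xi$ is uniform in $\Lambda^N$, then $x$ is uniform in $(K[z]/(\varphi))^{wt}$, and $y\in Y$ holds with probability $q^{-\rho}$. There are at most $q^{M(D+1)}\le q^{n^4}$ choices for $y$. The union bound completes the proof. \qed

\end{document}
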